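\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Mbar}{{\overline{\mathcal M}}}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Zograf's formula for Weil-Petersson volumes]
{A short proof of Zograf's formula\\ for the Weil-Petersson volumes\\
of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zograf's genus expansion for the Weil-Petersson volumes of moduli spaces
of pointed curves is derived directly from the behavior of the
$\kappa$-classes under the forgetful map. Adding a marked point acts as a
derivation that does not depend on the genus, and the exponential of this
derivation turns a Taylor expansion into Zograf's formula.
\end{abstract}

\maketitle

This note gives a short proof of the formula of P.~Zograf \cite{Z} that
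expresses the generating function of the Weil-Petersson volumes in genus
$g\geq 2$ through the one in genus zero (Theorem 1 below). The proof in
\cite{Z} relies on two theorems of R.~Kaufmann, Yu.~Manin and D.~Zagier
\cite{KMZ}, namely the conversion of $\kappa$-numbers into $\tau$-numbers
and the Bessel inversion formula, and proceeds by an induction based on
the puncture and dilaton equations. Manin and Zograf \cite{MZ} recast the
conversion as a change of variables in Witten's free energy (see also
\cite{KN}, Sect.~2), which reduces the theorem to the Itzykson-Zuber
expansion \cite{IZ}, \cite{EYY}. That expansion can in turn be proved by
rewriting the first two Virasoro constraints in implicitly defined
coordinates (\cite{ZZ}, Theorem 4.3.1). The argument below assumes none of
these results. It starts from the two standard relations (\ref{ac}), which
are also the starting point of the conversion formula in \cite{KMZ}, and
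needs only Taylor's formula and the Leibniz rule to reach the theorem.

We first recall the definitions. For $2g-2+n>0$ let $\Mbar_{g,n}$ be the
moduli space of stable $n$-pointed curves of genus $g$, and let
$\psi_1,\dots,\psi_n$ be the first Chern classes of the cotangent lines at
the marked points. Let $\pi\colon\Mbar_{g,n+1}\to\Mbar_{g,n}$ forget the
last point, and abbreviate $\psi_{n+1}$ to $\psi$. The $\kappa$-classes on
$\Mbar_{g,n}$ are $\kappa_j=\pi_*(\psi^{j+1})$; in particular,
$\kappa_0=2g-2+n$. For all $j\geq 0$ one has
\begin{equation}\label{ac}
\kappa_j=\pi^*\kappa_j+\psi^j,\qquad\qquad
\pi_*(\Psi\,\psi^{j+1})=\Psi\,\kappa_j
\end{equation}
(\cite{AC}, Eqs.~(1.10) and (1.7)). Here and below $\Psi$ is an arbitrary
monomial in $\psi_1,\dots,\psi_n$, taken on $\Mbar_{g,n+1}$ or on
$\Mbar_{g,n}$ as the formula requires. Following \cite{W}, we write
$\langle\tau_{i_1}\cdots\tau_{i_k}\rangle=
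\int_{\Mbar_{g,k}}\psi_1^{i_1}\cdots\psi_k^{i_k}$.

\begin{notation}
Up to normalization, the Weil-Petersson volumes are the numbers
$V_{g,n}=\int_{\Mbar_{g,n}}\kappa_1^{3g-3+n}$. As in \cite{Z}, put
$$
\phi_g(x)=\sum_n\frac{V_{g,n}}{n!\,(3g-3+n)!}\,x^n
=\sum_n\frac{x^n}{n!}\int_{\Mbar_{g,n}}e^{\kappa_1}\ \in\ \Q[[x]],
$$
the sums being over $n\geq 0$ with $2g-2+n>0$. Put also
$y=\phi_0''=x+\cdots$ and
$$
f_1=1-\frac{1}{y'},\qquad f_{i+1}=\frac{f_i'}{y'}\quad(i\geq 1),
$$
so that $f_2=y''/(y')^3$. For a sequence $l=(l_2,l_3,\dots)$ of
nonnegative integers, almost all zero, let $|l|=\sum(i-1)\,l_i$ and
$\|l\|=\sum l_i$.
\end{notation}

\begin{thm}[Zograf]
For every $g\geq 2$,
\begin{equation}\label{main}
\phi_g=\sum_{|l|=3g-3}
\langle\tau_2^{l_2}\tau_3^{l_3}\cdots\tau_{3g-2}^{l_{3g-2}}\rangle\;
(y')^{2g-2+\|l\|}\;\prod_{i=2}^{3g-2}\frac{f_i^{l_i}}{l_i!}.
\end{equation}
\end{thm}

To prove the theorem we include $e^{\kappa_1}$ in a family of classes,
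parametrized as in \cite{MZ} but with $\kappa_0$ retained. Let
$R=\Q[t_1,t_2,\dots][(1-t_1)^{-1}]$ and $\partial_i=\partial/\partial t_i$.
Define $A(z)$, the coefficients $s_j$ and the class
$K_n\in H^*(\Mbar_{g,n},R)$ by
$$
A(z)=1-\sum_{i\geq 1}t_iz^{i-1}=\exp\Bigl(-\sum_{j\geq 0}s_jz^j\Bigr),
\qquad
K_n=\exp\Bigl(\,\sum_{j\geq 0}s_j\kappa_j\Bigr).
$$
Here $s_j\in R$ for $j\geq 1$, while $s_0=-\log(1-t_1)$ contributes to
$K_n$ the factor $(1-t_1)^{-(2g-2+n)}\in R$.

\begin{lemma}
For $2g-2+n>0$ and $i\geq 1$ we have
\begin{gather}
A(\psi)\,K_{n+1}=\pi^*K_n,\label{pull}\\
\int_{\Mbar_{g,n+1}}\Psi\,\psi^i\,K_{n+1}
=\partial_i\int_{\Mbar_{g,n}}\Psi\,K_n.\label{push}
\end{gather}
\end{lemma}

{\em Proof of Lemma.} The first relation in (\ref{ac}) gives
$K_{n+1}=\pi^*K_n\cdot\exp(\sum s_j\psi^j)$, which is (\ref{pull}).
Applying $\partial_i$ to $-\log A(z)$ we get
$z^{i-1}/A(z)=\sum_j(\partial_is_j)\,z^j$, and hence
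$$
\Psi\,\psi^i\,K_{n+1}=\pi^*K_n\cdot\sum_{j\geq 0}(\partial_is_j)\,\Psi\,\psi^{j+1}.
$$
By the projection formula and the second relation in (\ref{ac}), $\pi_*$
takes this class to
$\Psi\,K_n\sum_j(\partial_is_j)\,\kappa_j=\Psi\,\partial_iK_n$. This
proves (\ref{push}).\qed

\medskip

{\em Proof of Theorem.} Put $P_{g,n}=\int_{\Mbar_{g,n}}K_n\in R$. For
$g\geq 2$, repeated use of (\ref{push}) gives
$$
\partial_{i_1}\cdots\partial_{i_k}P_{g,0}
=\int_{\Mbar_{g,k}}\psi_1^{i_1}\cdots\psi_k^{i_k}\,K_k .
$$
At $t_2=t_3=\dots=0$ the class $K_k$ is the scalar $(1-t_1)^{-(2g-2+k)}$.
Thus Taylor's formula for $P_{g,0}$, as a polynomial in $t_2,t_3,\dots$, is
\begin{equation}\label{taylor}
P_{g,0}=\sum_{|l|=3g-3}
\langle\tau_2^{l_2}\tau_3^{l_3}\cdots\tau_{3g-2}^{l_{3g-2}}\rangle\,
\Bigl(\frac{1}{1-t_1}\Bigr)^{2g-2+\|l\|}\;
\prod_{i=2}^{3g-2}\frac{t_i^{l_i}}{l_i!},
\end{equation}
where $|l|=3g-3$ is the dimension condition
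$\sum i\,l_i=\dim\Mbar_{g,\|l\|}$. It remains to find a ring homomorphism
$R\to\Q[[x]]$ that takes (\ref{taylor}) to (\ref{main}).

Now let $g\geq 0$ be arbitrary and integrate (\ref{pull}) over
$\Mbar_{g,n+1}$. The right side gives zero, since a pull-back from
$\Mbar_{g,n}$ has no component of top degree. By (\ref{push}), the left
side gives $(1-t_1)P_{g,n+1}-\sum_{i\geq 1}t_{i+1}\partial_iP_{g,n}$.
Therefore
\begin{equation}\label{rec}
P_{g,n+1}=DP_{g,n},\qquad\text{where}\quad
D=\frac{1}{1-t_1}\sum_{i\geq 1}t_{i+1}\,\partial_i .
\end{equation}
Let $t^*$ be the point $t_1=0$, $t_i=(-1)^i/(i-1)!$ $(i\geq 2)$, at which
$A(z)=e^{-z}$ and $K_n=e^{\kappa_1}$. Define $E\colon R\to\Q[[x]]$ by
$$
E(P)=\sum_{n\geq 0}\frac{x^n}{n!}\,(D^nP)(t^*).
$$
Clearly $E(DP)=E(P)'$. Since $D$ is a derivation, the Leibniz rule shows
that $E$ is a homomorphism of $\Q$-algebras. By (\ref{rec}),
$$
E(P_{g,0})=\phi_g\quad(g\geq 2),\qquad\qquad E(P_{0,3})=\phi_0'''=y'.
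$$
But $\Mbar_{0,3}$ is a point, so $P_{0,3}=1/(1-t_1)$. Hence $E$ takes
$1/(1-t_1)$ to $y'$, and $t_1$ to $f_1$. Finally,
$t_{i+1}=(1-t_1)\,Dt_i$ gives $E(t_{i+1})=E(t_i)'/y'$, so that
$E(t_i)=f_i$ for all $i$. Thus $E$ takes (\ref{taylor}) to
(\ref{main}).\qed

\begin{rem}
The Bessel inversion formula of \cite{KMZ}, an input in \cite{Z}, is here
a consequence. Use $y$ as a formal coordinate in place of $x$. Then
$f_{i+1}=df_i/dy$, and $f_i=E(t_i)$ has constant term $t_i^*$. Taylor's
formula gives
$$
\frac{dx}{dy}=1-f_1=1-\sum_{k\geq 0}t^*_{k+1}\frac{y^k}{k!}
=\sum_{k\geq 0}\frac{(-y)^k}{(k!)^2}=J_0(2\sqrt y),
$$
and termwise integration yields $x=-\sqrt y\,J_0'(2\sqrt y)$. In
particular $y(x)$ converges near $x=0$, and (\ref{main}) holds there as
an identity of analytic functions.
\end{rem}

\begin{rem}
The choice of $t^*$ served only to make $K_n$ equal to $e^{\kappa_1}$.
One may instead evaluate at $A(z)=\exp(-\sum_{j\geq 1}\sigma_jz^j)$ with
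indeterminates $\sigma_j$, so that $E$ takes values in
$\Q[\sigma_1,\sigma_2,\dots][[x]]$. The same proof then gives
(\ref{main}) with $\exp(\sum_{j\geq 1}\sigma_j\kappa_j)$ in place of
$e^{\kappa_1}$ in the definition of all the $\phi_g$. This is the formula
for higher Weil-Petersson volumes announced in \cite{Z} and obtained in
\cite{MZ}, Sect.~4.2.
\end{rem}

\subsection*{Acknowledgment}
Several ingredients of the proof have known counterparts. The point $t^*$
is the specialization attributed to B.~Dubrovin in \cite{Z}. Identity
(\ref{push}) is an infinitesimal form of the change of variables of
\cite{MZ}, close to the differential equations used in \cite{KN}, and
(\ref{taylor}) at $t_1=0$ is the case $x=0$ of \cite{MZ}, Theorem 4.1.
Relation (\ref{rec}) is a form of the puncture equation for
$\kappa$-classes; see \cite{KK}, Sect.~3, and \cite{LX}, Proposition 3.1.
The vector field $D$ is familiar as the action of $\partial/\partial t_0$
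on the Itzykson-Zuber variables $I_1,I_2,\dots$ \cite{IZ}, \cite{ZZ}. The
simplification offered here consists in reading both (\ref{taylor}) and
(\ref{rec}) off the single identity (\ref{pull}), and in using the
homomorphism $E$ in place of the free energy and its genus expansion.

\begin{thebibliography}{KMZ}

\bibitem[AC]{AC} E.~Arbarello, M.~Cornalba, {\em Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. {\bf 5} (1996), 705--749; arXiv:alg-geom/9406008.

\bibitem[EYY]{EYY} T.~Eguchi, Y.~Yamada, S.-K.~Yang, {\em On the genus
expansion in the topological string theory}, Rev. Math. Phys. {\bf 7}
(1995), 279--309.

\bibitem[IZ]{IZ} C.~Itzykson, J.-B.~Zuber, {\em Combinatorics of the
modular group II: the Kontsevich integrals}, Int. J. Mod. Phys. {\bf A7}
(1992), 5661--5705.

\bibitem[KK]{KK} A.~Kabanov, T.~Kimura, {\em Intersection numbers and rank
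one cohomological field theories in genus one}, Comm. Math. Phys.
{\bf 194} (1998), 651--674; arXiv:alg-geom/9706003.

\bibitem[KMZ]{KMZ} R.~Kaufmann, Yu.~Manin, D.~Zagier, {\em Higher
Weil-Petersson volumes of moduli spaces of stable $n$-pointed curves},
Comm. Math. Phys. {\bf 181} (1996), 763--787.

\bibitem[KN]{KN} M.~Kazarian, P.~Norbury, {\em Polynomial relations among
kappa classes on the moduli space of curves}, arXiv:2112.11672.

\bibitem[LX]{LX} K.~Liu, H.~Xu, {\em Recursion formulae of higher
Weil-Petersson volumes}, arXiv:0708.0565.

\bibitem[MZ]{MZ} Yu.~Manin, P.~Zograf, {\em Invertible cohomological field
theories and Weil-Petersson volumes}, Ann. Inst. Fourier {\bf 50} (2000),
519--535; arXiv:math/9902051.

\bibitem[W]{W} E.~Witten, {\em Two-dimensional gravity and intersection
theory on moduli space}, Surveys in Diff. Geom. {\bf 1} (1991), 243--310.

\bibitem[ZZ]{ZZ} Q.~Zhang, J.~Zhou, {\em On Itzykson-Zuber Ansatz},
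arXiv:1904.09071.

\bibitem[Z]{Z} P.~Zograf, {\em Weil-Petersson volumes of moduli spaces of
curves and the genus expansion in two dimensional gravity},
arXiv:math/9811026.

\end{thebibliography}

\end{document}
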